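\documentclass[envcountsame]{llncs}
\usepackage[utf8]{inputenc}
\usepackage{fullpage,amsmath,amssymb}

\newcommand{\Po}{\ensuremath{\mathcal{P}_1}}
\newcommand{\Pt}{\ensuremath{\mathcal{P}_2}}
\newcommand{\Multi}{\mathsf{Multi}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\Cl}{\mathsf{Cl}}
\newcommand{\Solve}{\textsc{Solve}}
\newcommand{\Verify}{\textsc{Verify}}
\newcommand{\cP}{\mathsf{P}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\coNP}{\mathsf{coNP}}
\newcommand{\Sig}{\Sigma_2^{\mathsf p}}
\newcommand{\PSPACE}{\mathsf{PSPACE}}
\newcommand{\EXP}{\mathsf{EXPTIME}}

\title{Multi-dimension games: a complete classification\\ of $\omega$-regular objectives}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
In a multi-dimension game, one player must satisfy many objectives at once, each with respect to its own coloring of the graph. The cost of such a conjunction is known for a handful of objectives, and it varies widely. The games are in $\cP$ for B\"uchi, $\coNP$-complete for parity, $\PSPACE$-complete for reachability, and $\EXP$-complete for parity with time bounds. We determine this cost for \emph{all} $\omega$-regular objectives. For every finite set $\Gamma$ of them, deciding the winner for conjunctions of objectives from $\Gamma$ is either in $\cP$ or complete for one of $\NP$, $\coNP$, $\Sig$, $\PSPACE$ and $\EXP$. The case that applies is computable: it depends on the presence of four patterns in a finite semigroup. The same patterns tell, for each player, whether polynomial memory suffices or exponential memory is needed.
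\end{abstract}

\section{Introduction}

\paragraph{\bf Games on graphs.} Controller synthesis is commonly phrased as a game on a finite graph between a system, \Po, and its environment, \Pt. The players build an infinite path, and \Po\ wins if the sequence of colors along this path belongs to a set called her \emph{objective}. The standard objectives are the $\omega$-regular ones. For a single fixed objective of this kind, the winner can be found in polynomial time. This is now known even for parity objectives with arbitrarily many priorities (see~\cite{Poly26} and the references therein).

\paragraph{\bf Multi-dimension games.} A specification is usually a long list of requirements, each an instance of one of a few simple templates. The corresponding game has $n$ colorings, or \emph{dimensions}, and \Po\ must win in all of them. Its complexity depends strongly on the template. It is polynomial for B\"uchi objectives, $\coNP$-complete for parity objectives~\cite{EJ88,CHP07}, $\PSPACE$-complete for reachability objectives~\cite{FH10}, and $\EXP$-complete for request-response objectives~\cite{CHH11}. Each of these results has its own proof.

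\paragraph{\bf Time bounds.} Building on~\cite{CHH09,CDRR15}, Bruy\`ere, Hautem and Randour~\cite{BHR16} studied parity objectives in which odd priorities must be answered within a time bound. Their window parity games are easy in one dimension. In several dimensions they are $\EXP$-complete, already with three priorities, so the time bounds raise the complexity from $\coNP$ to $\EXP$. One would like to know what it is, in an objective, that sets the price of a conjunction, and which prices are possible. We answer both questions for all $\omega$-regular objectives.

\paragraph{\bf Four patterns.} Only four features of an objective matter. They are defined in Section~\ref{sec:patterns}. Informally, they are as follows.
\begin{itemize}
\item A \textbf{switch} is a bit that is set by a finite history and affects which continuations win. It is \emph{reversible} if it can be erased and set again.
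\item A \textbf{register} is a rewritable bit that matters in the limit: \Po\ loses if she misreports it infinitely often.
\item A \textbf{fork} is a choice between two behaviors on which \Po\ must eventually settle. It is \emph{forgiven} if some recurring event releases her from this duty.
\item A \textbf{chain} is a copy of the parity objective with priorities $0,1,2$.
\end{itemize}

\begin{table}
\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l||c|c|c||l|}
\hline
patterns & complexity & \Po\ mem. & \Pt\ mem. & examples\\
\hline\hline
reversible switch or register & $\EXP$-c. & exp. & exp. & request-response\\
\hline
switch or forgiven fork & $\PSPACE$-c. & exp. & exp. & reachability, three Rabin pairs\\
\hline
fork and chain & $\Sig$-c. & exp. & exp. & two Rabin pairs\\
\hline
fork & $\NP$-c. & poly. & exp. & union of two co-B\"uchi\\
\hline
chain & $\coNP$-c. & exp. & poly. & parity, Streett\\
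\hline
none & in $\cP$ & poly. & poly. & B\"uchi, windows of constant size\\
\hline
\end{tabular}
\smallskip
\caption{Multi-dimension games over an arbitrary finite set of $\omega$-regular objectives. The first row that applies gives the complexity and the memory requirements.}
\label{tab:main}
\end{table}

\paragraph{\bf Our contributions.} Our main result, Theorem~\ref{thm:main}, is that Table~\ref{tab:main} is correct for every finite set of $\omega$-regular objectives. We assume neither prefix-independence nor the existence of a neutral color. In particular:
\begin{enumerate}
\item Six cases cover all objectives, and one can compute which case applies.
\item Reversible switches and registers are the only sources of $\EXP$-hardness. Without them, the games can be solved in polynomial space (Lemmas~\ref{lem:limit} and~\ref{lem:pspace}).
\item Unless $\cP=\NP$, the tractable objectives are exactly those with none of the four patterns.
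\item Each player needs either polynomial or exponential memory. This part is unconditional.
\item The classification extends to objectives with a direct, existentially quantified time bound, such as direct bounded window parity (Corollary~\ref{cor:bounds}).
\end{enumerate}
The set of objectives is fixed throughout. Thus a window size given as part of the input is outside our scope. So are the prefix-independent bounded variants of~\cite{BHR16}, which are not $\omega$-regular.

\paragraph{\bf Comparison.} Our lower bounds adapt known reductions to abstract patterns. We use the satisfiability game of Emerson and Jutla~\cite{EJ88}, the encodings of quantified formulas in~\cite{HD05,FH10}, and the simulation of alternating machines by announcements and challenges~\cite{CHH11,CDRR15,BHR16}. The main work is in the upper bounds, which show that the list of patterns is complete.

For Muller objectives, Zielonka's recursion~\cite{Zie98} runs in polynomial space because it only visits subgraphs of the game~\cite{HD05}. A general objective first requires a product with one automaton per dimension, which is exponential. We show that the recursion can be kept on subgraphs all the same: if it ever needs two automaton states at the same vertex, these states form a register (Lemma~\ref{lem:collapse}).

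\paragraph{\bf Other related work.} Combinations of specific objectives are classified in~\cite{AL04,BHRa16}, and recent algorithms for Streett and Emerson--Lei games appear in~\cite{HJP26}. Memory for Muller objectives is characterized in~\cite{DJW97}. Our theorem is in the spirit of Schaefer's dichotomy~\cite{Sch78} and of the algebraic study of intersection problems on finite words~\cite{FK18}. We know of no earlier classification of this kind for games.

The proofs borrow three ideas. Inserting idempotents comes from the delay theorem~\cite{Til87}. Our follower automata are the Fischer covers of symbolic dynamics~\cite{LM95}, and are close to the safe components of~\cite{AK22}. Letting a player pretend to be in a worse state is familiar from work on positional objectives~\cite{CO24}.

\paragraph{\bf Outline.} Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:patterns} defines the patterns and states the classification. Sections~\ref{sec:upper} and~\ref{sec:lower} prove the upper and lower bounds.

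\section{Preliminaries}\label{sec:prelim}

\paragraph{\bf Game structures.} A \emph{game structure} is a finite directed graph $G=(V,E)$ without deadlocks, each vertex of which belongs to \Po\ (she) or \Pt\ (he). Parallel edges are allowed. A \emph{path} is a possibly empty sequence of consecutive edges, a \emph{cycle} is a nonempty closed path, and a \emph{play} is an infinite path. A path \emph{contains} another if the latter occurs in it contiguously. Strongly connected graphs are required to have an edge.

\paragraph{\bf Strategies.} At each step, the owner of the current vertex chooses the next edge. The \emph{memory} of a strategy is the number of states of a Moore machine that implements it. Games with $\omega$-regular winning conditions are determined with finite memory~\cite{BL69}. A player's \emph{attractor} of a set $U$ consists of the vertices from which that player can force a visit to $U$. We use the following standard fact freely. If the winning condition is prefix-independent and a player wins from all of $U$, then removing that player's attractor of $U$ does not change the winner at the remaining vertices.

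\paragraph{\bf Decision problem.} An \emph{objective} is an $\omega$-regular set $\Omega\subseteq C^\omega$ over a finite set $C$ of colors. Fix a finite set $\Gamma$ of objectives. An instance of $\Multi(\Gamma)$ consists of a game structure, an initial vertex, and any number $n$ of \emph{dimensions}. A dimension is an objective from $\Gamma$ together with a coloring of the edges. The question is whether \Po\ can ensure that, in every dimension, the color sequence of the play belongs to the objective.

Coloring vertices, as in~\cite{BHR16}, gives the same results. For upper bounds, move the color of each vertex to its outgoing edges. For lower bounds, pass to the line graph; all our games start with a forced edge.

Exponential time and exponential memory always suffice. Indeed, the product with one deterministic parity automaton per dimension is a Streett game of exponential size with $O(n)$ pairs~\cite{Zie98}.

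\paragraph{\bf Semigroups.} We refer to~\cite{PP04} for the facts in this paragraph. For each objective $\Omega$ one can compute a morphism $h$ from $C^+$ to a finite semigroup such that, for nonempty words $w_k$, membership of $w_0w_1\cdots$ in $\Omega$ depends only on the sequence $h(w_0),h(w_1),\ldots$ Fix such a morphism for each objective. Then fix $P\geq1$ such that $h(C^P)=h(C^{2P})$ for all objectives in $\Gamma$. We work with the semigroup
\[
S=h(C^P).
\]
It satisfies $SS=S$, and all its elements have representatives of the same length $P$.

Let $Q$ be the finite set of \emph{nonempty} residuals $w^{-1}\Omega$ with $|w|=P$. For $r\in Q$ and $s\in S$, the residual $rs\in Q\cup\{\emptyset\}$ is well defined. An infinite sequence over $S$ is \emph{accepted from} $r$ if the words it represents belong to $r$. Multiplying finite groups of consecutive terms does not affect acceptance. A \emph{lasso} $xy^\omega$ is the sequence $x,y,y,\ldots$

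Let $L$ be a finite semigroup, and let $L^1$ be $L$ with an identity adjoined. We call $s$ a \emph{factor} of $t$ if $t\in L^1sL^1$. Every element has an idempotent power. There is a least nonempty ideal, whose elements are factors of each other. Moreover:
\begin{itemize}
\item[(F1)] (Ramsey) Every infinite sequence over $L$ can be grouped into a lasso $xe^\omega$ with $e$ idempotent. The cuts can be taken in any prescribed infinite set of positions, and the groups can be made as long as desired.
\item[(F2)] If idempotents $e,f$ are factors of each other, then $e=xy$ and $f=yx$ for some $x,y\in L$.
\item[(F3)] If $s\in eL$ and $s$ is a factor of $e$, then $e\in sL^1$.
\end{itemize}

\section{Classifying objectives}\label{sec:patterns}

\subsection{Switches, registers, forks and chains}

All dimensions read a color at every step. Hence a dimension can only wait by reading an idempotent that its context absorbs. This is the role of $i$, $j$ and $k$ below.

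A \emph{base} is a pair $(r,i)$ where $r\in Q$, $i\in S$ is idempotent and $ri=r$. Let
\[
M(r,i)=\{s\in iSi \mid rs=r\}.
\]
An element $s$ of this monoid is \emph{accepting} if the sequence $s^\omega$ is accepted from $r$, and \emph{rejecting} otherwise. For $x,y\in M(r,i)$, the elements $xy$ and $yx$ have the same status, and so do all powers of $x$.

\begin{definition}\label{def:patterns}
Let $(r,i)$ be a base, let $M=M(r,i)$, and let $j\in S$ be idempotent. Indices $a,b$ range over $\{0,1\}$.
\begin{itemize}
\item A \emph{switch} is a pair $\alpha_0,\alpha_1\in iSj$ with $r\alpha_0\neq r\alpha_1$, for which there are an idempotent $k$ and elements $x_b\in jSk$, $y_b\in kSk$ such that $x_by_b^\omega$ is accepted from $r\alpha_b$. It is \emph{reversible} if there are $\beta_0,\beta_1\in jSi$ with $r\alpha_b\beta_b=r$.
\item A \emph{register} consists of elements $\alpha_a\in iSj$ and $\beta_{ab}\in jSi$ such that the sets
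\[
X=\{\alpha_a\beta_{ab}\mid a,b\in\{0,1\}\},\qquad Y=\{\alpha_b\beta_{ab}\mid a,b\in\{0,1\}\}
\]
are included in $M$, every product of elements of $X$ is accepting, and every product of elements of $Y$ that uses $\alpha_0\beta_{10}$ is rejecting.
\item A \emph{fork} consists of accepting elements $e_0,e_1,u_0,u_1\in M$ such that $u_be_b=u_b$ and $u_0u_1$ is rejecting. It is \emph{forgiven} if there is $z\in M$ such that every product of elements of $\{e_0,e_1,u_0,u_1,z\}$ that uses $z$ is accepting.
\item A \emph{chain} consists of idempotents $e,f,g\in M$ with $ef=fe=f$ and $fg=gf=g$, such that $e$ and $g$ are accepting and $f$ is rejecting.
\end{itemize}
We say that $\Gamma$ \emph{has} a pattern if one of its objectives has it, for some base and some $j$.
\end{definition}

In a register, $\alpha_a$ writes the bit $a$. The element $\beta_{ab}$ erases the bit after \Po\ has claimed that it is $a$ and \Pt\ has claimed that it is $b$. Thus $X$ lists the outcomes when \Po\ is truthful, and $Y$ lists those when \Pt\ is truthful.

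For a reversible switch, the condition on $k,x_b,y_b$ is automatic. Indeed, take a lasso $xk^\omega$ accepted from $r$ with $k$ idempotent, and set $x_b=\beta_bxk$ and $y_b=k$.

\begin{example}
For a Muller objective, we can take for $S$ the nonempty sets of colors under union. There is no switch, since there is only one residual. There is no register either, since the product of all elements of $X$ equals that of all elements of $Y$. Suppose there is a neutral color. Then a fork amounts to two accepting sets with a rejecting union, and it is forgiven when this union has an accepting superset.

So parity with priorities $0,1,2$ has a chain and no fork. A union of two co-B\"uchi objectives has a fork, no forgiven fork and no chain. With two Rabin pairs there are both forks and chains. A rejecting union of two accepting sets then meets the forbidden sets of both pairs, so no fork is forgiven. A third pair can forgive it.\hfill$\triangleleft$
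\end{example}

\begin{example}
Take colors $\mathsf r$ (request), $\mathsf g$ (grant) and a neutral color. For the objective ``every request is eventually granted'', whether a request is pending is a reversible switch. The objective ``from some point on, requests and grants alternate'' has no switch. It has a register, given by the images of $\alpha_0=\mathsf{rg}$, $\alpha_1=\mathsf{rgr}$, $\beta_{0b}=\mathsf{rg}$ and $\beta_{1b}=\mathsf{grg}$.

For a constant window size $\lambda$, the fixed window objectives of~\cite{BHR16} forbid certain words of length $\lambda$, always or eventually. Let $h$ record the first and last $\lambda$ colors, and a flag for the presence of a forbidden word. Elements of $iSj$ differ only in their flag. If $\alpha\in Sj$ and $\beta\in jS$ are not flagged, then neither is $\alpha\beta$, since a forbidden word at the junction would occur in $jj=j$. Hence none of the four patterns occurs.\hfill$\triangleleft$
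\end{example}

\subsection{The classification}

\begin{theorem}\label{thm:main}
Let $\Gamma$ be a finite set of $\omega$-regular objectives. The complexity of $\Multi(\Gamma)$ is given by the first of the following cases that applies.
\begin{enumerate}
\item If $\Gamma$ has a reversible switch or a register, it is $\EXP$-complete.
\item If $\Gamma$ has a switch or a forgiven fork, it is $\PSPACE$-complete.
\item If $\Gamma$ has a fork and a chain, it is $\Sig$-complete.
\item If $\Gamma$ has a fork, it is $\NP$-complete.
\item If $\Gamma$ has a chain, it is $\coNP$-complete.
\item Otherwise, it is in $\cP$.
\end{enumerate}
Polynomial memory suffices for \Po\ in Cases 4 and 6, and for \Pt\ in Cases 5 and 6. In all other cases, exponential memory is necessary and sufficient. The case that applies is computable from automata for $\Gamma$.
\end{theorem}

Here ``exponential memory is necessary'' means that $2^n$ states are needed in games of size polynomial in $n$. Computability is immediate, as all patterns are conditions on finite semigroups. The upper bounds follow from Lemmas~\ref{lem:limit}, \ref{lem:pspace} and~\ref{lem:low}. Hardness follows from Lemmas~\ref{lem:exphard}, \ref{lem:switchhard} and~\ref{lem:forkhard}, and the memory lower bounds from Lemma~\ref{lem:memory}.

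We first explain how time bounds fit in. For an objective $\Omega$ and a regular language $R\subseteq C^*$, let $\mathsf{Inf}(\Omega,R)$ be the set of words of $\Omega$ with infinitely many prefixes in $R$. This set is $\omega$-regular. Let $\mathsf{Bnd}(\Omega,R)$ be the subset in which these prefixes occur with bounded gaps. Direct bounded window parity has this form, with $R$ the set of histories in which all windows are closed.

\begin{corollary}\label{cor:bounds}
Replacing each $\mathsf{Bnd}(\Omega,R)$ by $\mathsf{Inf}(\Omega,R)$ in a multi-dimension game does not change the winner. Hence Theorem~\ref{thm:main} gives the complexity for every finite set of conditions $\mathsf{Bnd}(\Omega,R)$.
\end{corollary}

\begin{proof}
Take a finite-memory winning strategy of \Po\ for the $\mathsf{Inf}$ objectives. Form its product with the graph and with a deterministic automaton for one of the languages $R$. Every reachable cycle meets a final state, so the gaps are bounded. The converse holds by inclusion.\qed
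\end{proof}

\section{Upper bounds}\label{sec:upper}

Throughout this section, \emph{$\Gamma$ has no register}. When we argue within one dimension, we leave it out of the notation.

\subsection{Reduction to limit games}

In a \emph{normal game}, each dimension assigns an idempotent $\iota(v)$ to each vertex $v$, and a label in $\iota(u)S\iota(v)$ to each edge from $u$ to $v$. There are an initial vertex $v_0$ and, in each dimension, a base $(r_0,\iota(v_0))$. A play wins in a dimension if its label sequence is accepted from $r_0$.

A \emph{limit game} has idempotents and labels as above, but no initial vertex. Instead, each dimension assigns a base $(r(v),\iota(v))$ to every vertex, with $r(u)s=r(v)$ for each edge from $u$ to $v$ labeled $s$. A play from $v$ is judged from $r(v)$. Winning in a limit game is therefore prefix-independent.

\begin{lemma}\label{lem:limit}
Suppose that limit games over $\Gamma$ can be solved in $\mathcal C\in\{\cP,\NP,\coNP,\Sig,\PSPACE\}$.
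\begin{enumerate}
\item If $\Gamma$ has no switch, then $\Multi(\Gamma)\in\mathcal C$, and polynomial memory bounds carry over.
\item If $\Gamma$ has no reversible switch, then $\Multi(\Gamma)\in\PSPACE$.
\end{enumerate}
\end{lemma}

\begin{proof}
$(a)$ We first reduce to normal games. Every $s\in S$ can be written $s=x_s\iota_sy_s$ with $x_s,y_s\in S$ and $\iota_s$ idempotent. To see this, write $s$ as a product of $|S|+2$ elements. Two proper prefixes have the same value $x$. So $x=xt$ for some $t$, and $x$ absorbs the idempotent power of $t$.

Cut plays into blocks of $P$ edges. A vertex of the new graph records the last complete block and the current incomplete one, so the graph has polynomial size. If the last complete block has image $s$, the idempotent of the vertex is $\iota_s$. An edge that completes a block with image $t$ is labeled $\iota_sy_sx_t\iota_t$. The other edges are labeled $\iota_s$. After a first block with image $s$, we start from the residual of $\Omega$ by $x_s\iota_s$; if it is empty, \Pt\ wins. Regrouping shows that the outcome of every play is preserved. The original winner is thus a monotone Boolean function of the winners of polynomially many normal games, and each of our classes is closed under such combinations.

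In a normal game, a \emph{position} is a vertex together with the current residual in each dimension.

$(b)$ Suppose there is no switch. A position at $v$ is \emph{viable for} a vertex $w$ if, in each dimension, there are a nonempty path from $v$ to $w$ and a cycle at $w$ that form a lasso accepted from the current residual. This can be tested in polynomial time. By (F1), no play is winning from a position that is viable for no vertex.

For given $v$ and $w$, at most one reachable position at $v$ is viable for $w$. Indeed, two of them would differ in some dimension and give a switch with $i=\iota(v_0)$, $j=\iota(v)$ and $k=\iota(w)$. So there are at most $|V|^2$ reachable viable positions. We construct them, replace all other positions by a sink won by \Pt, and remove his attractor of this sink. What remains is a limit game.

$(c)$ Suppose there is no reversible switch. In each dimension, consider the graph of pairs $(v,r)$ such that $(r,\iota(v))$ is a base. A strongly connected component of this graph contains at most one pair for each $v$, since two would give a reversible switch.

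A \emph{stage} is a choice of one component, possibly trivial, in each dimension. It contains at most $|V|$ positions. An edge that leaves a stage either produces an empty residual, in which case \Pt\ wins, or moves some dimension to a later component. We determine the winner after each such edge recursively, remove the two attractors, and solve the remaining limit game. The recursion has depth $O(n|V|)$.\qed
\end{proof}

\subsection{Cores and good subgraphs}

From now on, $G$ is a limit game. In a given dimension, the \emph{value} $\val(\pi)$ of a path is the product of its labels; the empty path has value $1$. For a strongly connected subgraph $H$ and a vertex $v$ of $H$, let $L_v(H)$ be the set of values of cycles of $H$ at $v$. It is a subsemigroup of $M(r(v),\iota(v))$, computable in polynomial time. A cycle is \emph{accepting} if its value is. This is invariant under rotation.

A \emph{tour} of $H$ at $v$ is a cycle at $v$ that uses all edges of $H$ and whose value lies in the least ideal of $L_v(H)$. Tours exist, and by concatenation some cycle is a tour in all dimensions.

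All plays of $H$ that contain tours arbitrarily late have the same outcome in the given dimension. For tours at a fixed vertex, (F1) groups such a play into a lasso whose idempotent is in the least ideal, and (F2) shows that all these idempotents have the same status. Two different vertices are compared through a play that alternates between tours at both. We call $H$ \emph{good in the dimension} if this common outcome is winning. A graph is \emph{good} if it is strongly connected and good in every dimension. This can be tested in polynomial time.

The next lemma says that \Po\ never needs to take the edges of a subgraph in a careful order. If she did, her place in that order would be a register.

\begin{lemma}\label{lem:good}
If a cycle that uses exactly the edges of $H$ is accepting in some dimension, then $H$ is good in that dimension.
\end{lemma}

\begin{proof}
Suppose not. Fix a vertex $v$ of $H$ and let $L=L_v(H)$. Call \emph{candidates} the accepting idempotents that are values of cycles of $H$ at $v$ using all its edges. There is one by assumption. Choose a candidate $e$ such that the ideal $L^1eL^1$ is minimal, and a corresponding cycle $c$.

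Call a path $\pi$ from $v$ \emph{safe} if $e\cdot\val(\pi\pi')=e$ for some path $\pi'$ back to $v$. As $H$ is not good, $e$ is not in the least ideal, so a tour at $v$ is not safe. Let $\pi_0\delta$ be its shortest unsafe prefix, where $\delta$ is an edge, and let $\pi_0'$ witness that $\pi_0$ is safe. Write $c=\pi_1\delta\pi_1'$, and set
\[
\alpha_a=\val(c\pi_a),\qquad \beta_{0b}=\val(\pi_0'c),\qquad \beta_{1b}=\val(\delta\pi_1'c).
\]
Then $X=\{e\}$ and $Y\subseteq L$. The element $\alpha_0\beta_{10}\in eL$ is not a factor of $e$, since otherwise (F3) would make $\pi_0\delta$ safe.

Let $g$ be the idempotent power of a product of elements of $Y$ that uses $\alpha_0\beta_{10}$. It is the value of a cycle using all edges, and $L^1gL^1\subsetneq L^1eL^1$. By the choice of $e$, it is rejecting. We have built a register, a contradiction.\qed
\end{proof}

By (F1) and this lemma, the edges used infinitely often in a winning play form a good subgraph.

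A subgraph is \emph{closed} if it has no deadlock and contains all edges of $G$ that leave its \Pt-vertices. We write $\Cl(K)$ for the largest closed subgraph included in $K$, which may be empty. It is computable in polynomial time, and from any vertex outside it \Pt\ can force, without memory, the use of an edge outside $K$. A \emph{core} is a good closed subgraph $H$ such that \Po\ wins from every vertex of the game restricted to $H$. She then wins from these vertices in $G$ as well.

\begin{lemma}\label{lem:core}
If \Po\ can win from some vertex while keeping the play in a set $U$, then there is a core with vertices in $U$.
\end{lemma}

\begin{proof}
She can do so with finite memory. In the reachable part of the product of $G$ with her strategy, take a bottom strongly connected component, and let $H$ be its projection. Then $H$ is closed, and by prefix-independence she wins everywhere in $H$. A cycle through all edges of the component is accepting in every dimension. So $H$ is good by Lemma~\ref{lem:good}.\qed
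\end{proof}

\subsection{Polynomial space}

To win in a good graph, \Pt\ must prevent tours in some dimension. We describe the ways of doing so by small automata. We then show that the cores of these automata are copies of subgraphs of $G$.

\paragraph{\bf Follower automata.} Let $G$ be strongly connected, and fix a dimension and a vertex $v$. A rejecting idempotent $f\in L=L_v(G)$ is \emph{critical} if $L^1fL^1$ is minimal among the ideals generated by rejecting idempotents. Every rejecting idempotent of $L$ is a factor of a critical one. Fix a critical $f$ and a cycle $c$ at $v$ with value $f$.

As above, a path $\pi$ from $v$ is \emph{safe} if $f\cdot\val(\pi\pi')=f$ for some path $\pi'$ back to $v$. Its \emph{follower set} is $\{\rho\mid \pi\rho\text{ is safe}\}$. This set depends only on $f\cdot\val(\pi)$ and on the last vertex of $\pi$; we say that it lies \emph{above} that vertex.

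The states of the automaton $T_f$ are the follower sets of safe paths. An edge $\delta\in p$ leads from the state $p$ to the state $\{\rho\mid\delta\rho\in p\}$. Thus a path is \emph{readable} from $p$ exactly when it belongs to $p$, and transitions preserve inclusion. An infinite path is readable if all its prefixes are. Let $o$ be the follower set of the empty path. Every state is reachable from $o$ and can reach $o$. There are at most $|V||S|$ states, and $T_f$ and its inclusion order are computable in polynomial time.

\begin{lemma}\label{lem:follower}
\begin{enumerate}
\item The cycle $c$ is readable from $o$, and it leads to $o$ from every state from which it is readable.
\item If an idempotent $g\in L$ is a factor of $f$, then every infinite concatenation of cycles at $v$ with value $g$ is readable from some state.
\item A cycle $w$ of $G$ that contains $c$ is rejecting if and only if $w^\omega$ is readable from some state.
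\item If $G$ is good, a subgraph of $T_f$ with at most one state above each vertex has fewer edges than $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Clearly $c$ is safe. Let $\pi c$ be safe, and put $g=f\cdot\val(\pi)\cdot f$. Then $g$ has a right inverse in the finite monoid $fLf$, so it has an inverse $g'$ there. If $f\cdot\val(\rho\rho')=f$, then $g\cdot\val(\rho\rho')\cdot g'=f$. If $g\cdot\val(\rho\rho')=f$, then $f\cdot\val(\rho\rho')\cdot g=f$. Hence $\pi c$ has follower set $o$.

2. Write $f=xgy$ with $x,y\in L^1$. Then $fxg^ky=f$ for all $k\geq1$. So the concatenation is readable after a path from $v$ to $v$ with value $x$.

3. After rotating $w$ and taking a power, we may assume that $w$ starts with $c$ and has an idempotent value $g$. Then $f$ is a factor of $g$. If $g$ is rejecting, it is a factor of $f$ because $f$ is critical, and Item~2 applies. If $w$ is readable from some state, then $g$ is a factor of $f$ by the definition of safety. It is then rejecting by (F2).

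4. Otherwise the subgraph is a copy of $G$, so every play is readable from some state. By Item~3, a tour containing $c$ is rejecting, a contradiction.\qed
\end{proof}

Let $p\not\subseteq q$ be states above the same vertex, and let $t$ be any state. Take a path readable from $p$ but not from $q$. Extend it in $T_f$ to $o$, then by $c$, then to $t$. We call the result a \emph{test from $p$ to $t$ that kills $q$}. It contains $c$, and by Item~1 every run that survives it ends in $t$.

\paragraph{\bf Traps.} Let $G_f$ be the following game on the states of $T_f$. The owner of the underlying vertex chooses any edge of $G$ that leaves this vertex. If the edge is not readable, \Po\ wins at once. Infinite plays are judged as in $G$, in all dimensions. If \Po\ wins from a state, the same strategy wins from all states included in it.

A \emph{trap} of $T_f$ is a set of states such that
\begin{itemize}
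\item it is upward closed for inclusion;
\item from its \Po-states, all edges of $G$ are readable and stay in the set;
\item from its \Pt-states, at least one edge is readable and stays in the set.
\end{itemize}
We view a trap as a limit game, with the induced edges and with the data inherited from $G$. The winning set of \Pt\ in $G_f$ is a trap, and he wins everywhere in it.

\begin{lemma}\label{lem:phases}
\Po\ wins everywhere in a strongly connected $G$ if and only if she wins everywhere in $G_f$ for every critical idempotent $f$, in every dimension and at every vertex.
\end{lemma}

\begin{proof}
Necessity is clear. For sufficiency, \Po\ devotes a phase to each $f$ in turn, cyclically, and lets one arbitrary move be played between phases. In the phase of $f$, she starts a run of $T_f$ from every state above the current vertex. While some run is alive, she picks one and plays her winning strategy in $G_f$ from its current state until it dies.

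If some phase never ends, she wins by prefix-independence. Otherwise, no suffix of the play is readable in any $T_f$. Suppose the play loses in some dimension. By (F1), one of its suffixes is a concatenation of cycles with the same rejecting idempotent value. This value is a factor of a critical idempotent, which contradicts Lemma~\ref{lem:follower}(2).\qed
\end{proof}

We come to the central step. Suppose a core has two states above the same vertex. If every disagreement between the players about which state is current can be settled, we obtain a register. If not, \Po\ can pretend that one state is the other, and this gives a lower core.

\begin{lemma}\label{lem:collapse}
If \Po\ wins from some state of a trap $T$ of $T_f$, then $T$ has a core with at most one state above each vertex.
\end{lemma}

\begin{proof}
The \emph{height} of a state is the number of states strictly included in it. By Lemma~\ref{lem:core}, $T$ has a core. Choose a core $H$ that minimizes the greatest height of its states. Suppose that $H$ has distinct states $p,q$ above one vertex, named so that $p\not\subseteq q$.

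$(a)$ We claim that some path $\pi_{01}$ leads from $q$ to $p$ in $T_f$ and is either a test that kills $p$ or, when read from $p$, a cycle of $H$.

If $q\not\subseteq p$, take a test. So assume $q\subsetneq p$. If some path of $H$ from $p$ is readable from $q$ and leads from $p$ and from $q$ to the same state, extend it within $H$ to $p$, and we are done.

Suppose there is no such path. Let \Po\ play in $T$ from $q$ by imitating a winning strategy in $H$ from $p$. We check that the real state $q'$ stays strictly included in the imagined state $p'$, and that the imagined play stays in $H$. Her moves are available at $q'$ because $T$ is a trap. A move of \Pt\ from $q'$ within $T$ is readable from $p'$. From there it stays in $T$ by upward closure, hence in $H$ because $H$ is closed. Inclusion is preserved, and it remains strict by our supposition.

So she wins while visiting only states whose height is below the greatest height in $H$. By Lemma~\ref{lem:core}, this contradicts the choice of $H$. The claim follows.

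$(b)$ We build a register in the dimension of $f$. Let $\rho_0$ be a tour of $H$ at $p$, and let $\rho_1$ be $\rho_0$ followed by a path of $H$ to $q$. Let $\pi_{00}=\rho_0$, let $\pi_{11}$ be a path of $H$ from $q$ to $p$, and let $\pi_{10}$ be a test from $p$ to $p$ that kills $q$. All these paths are cycles of $G$ at the same vertex. Put $\alpha_a=\val(\rho_a)$ and $\beta_{ab}=\val(\pi_{ab})$.

Every block $\rho_b\pi_{ab}$ is a cycle of $T_f$ at $p$, and $\rho_0\pi_{10}$ contains $c$. By Lemma~\ref{lem:follower}(3), every product of elements of $Y$ that uses $\alpha_0\beta_{10}$ is rejecting.

Every block $\rho_a\pi_{ab}$ is of one of two kinds. Either it is a cycle of $H$ at $p$ that contains a tour, or it is unreadable from $p$ and ends with a test to $p$. Let $w$ be a concatenation of such blocks. If all are of the first kind, then $w$ is accepting because $H$ is good. Otherwise $w$ contains $c$, and no run survives $w^\omega$. Indeed, after a block of the second kind a surviving run is in $p$. It returns to $p$ after each block of the first kind, and it dies on the next block of the second kind. So $w$ is accepting by Lemma~\ref{lem:follower}(3).

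We have a register, a contradiction.\qed
\end{proof}

\begin{lemma}\label{lem:pspace}
Limit games over $\Gamma$ can be solved in polynomial space.
\end{lemma}

\begin{proof}
We describe a procedure $\Solve(G)$ that computes the winning set of \Po. It only calls itself on subgraphs of $G$ with fewer edges, and each call uses polynomial space of its own.

It first enumerates the nonempty proper closed subgraphs and solves them. If \Po\ wins everywhere in one of them, it removes her attractor of this subgraph and solves the rest.

Otherwise, the only possible core is $G$ itself. By Lemma~\ref{lem:core}, \Po\ wins everywhere or nowhere, and she wins nowhere if $G$ is not good. If $G$ is good, then by Lemma~\ref{lem:phases} it suffices to solve each $G_f$.

To solve $G_f$, we grow a set $U$ of states known to be winning for \Po. We keep $U$ closed downward and closed under her attractor, counting unreadable edges as wins. The complement $T$ of $U$ is then a trap. We enumerate the nonempty closed subgraphs of $T$ that have at most one state above each vertex. By Lemma~\ref{lem:follower}(4), each is a copy of a subgraph of $G$ with fewer edges, so we can call $\Solve$ on it. If \Po\ wins everywhere in it, we add its states to $U$ and repeat. When this is no longer possible, Lemma~\ref{lem:collapse} shows that \Pt\ wins from all states of $T$.\qed
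\end{proof}

\subsection{Below polynomial space}

Without chains, the objectives behave like B\"uchi objectives inside a good graph.

\begin{lemma}\label{lem:buchi}
Suppose that $\Gamma$ has no chain and that $H$ is good. The game on any deadlock-free subgraph of $H$ can be solved in polynomial time, and polynomial memory suffices for \Po.
\end{lemma}

\begin{proof}
Fix a dimension. Call a path \emph{complete} if some path of $H$ with the same endpoints and value contains a cycle whose value is an accepting idempotent. A path that contains a complete path is complete. We claim that a play wins in this dimension if and only if it contains complete paths arbitrarily late.

Necessity follows from (F1). Conversely, suppose such a play loses. By (F1), some complete cycle has a rejecting idempotent value $f_0$. So $f_0=xey$, where $e\in L_u(H)$ is an accepting idempotent for some vertex $u$, and $x,y$ are values of paths to and from $u$. Let $f$ be the idempotent power of $eyf_0xe$, which is rejecting by rotation. Let $g$ be the idempotent power of $fzf$, where $z$ is the value of a tour at $u$. It is accepting since $H$ is good. Then $e,f,g$ is a chain, a contradiction.

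Forcing a complete path from a given vertex is a reachability game on $V\times S^1$. If \Po\ cannot do it from some vertex in some dimension, then \Pt\ wins there. We remove his attractor of this vertex and repeat. In the graph that finally remains, she wins by forcing a complete path in each dimension in turn, which takes polynomial memory.\qed
\end{proof}

A limit game is \emph{fork-free} if in no dimension do the values of cycles at one vertex include a fork.

\begin{lemma}\label{lem:maxgood}
In a fork-free game, the maximal good subgraphs are vertex-disjoint and computable in polynomial time.
\end{lemma}

\begin{proof}
Repeatedly delete an edge that, in some dimension, lies on no accepting cycle of the current graph. No edge of a good subgraph is ever deleted. Consider a strongly connected component of the result, and a dimension. Each of its edges lies on an accepting cycle. Two accepting cycles with a common vertex can be merged: if $e_0,e_1$ are the idempotent powers of their values at that vertex, then $e_0e_1$ is accepting, since otherwise $u_b=e_b$ gives a fork. Hence one accepting cycle uses all edges of the component, which is good by Lemma~\ref{lem:good}.\qed
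\end{proof}

A \emph{cover} of $G$ is a limit game $G'$ with a graph morphism to $G$ that preserves owners, labels and bases. The morphism must be injective on the edges leaving each vertex, and bijective on those leaving each \Po-vertex. If \Pt\ wins from a vertex of $G'$, he wins from its image. Traps are covers. Covers and subgraphs of fork-free games are fork-free. A cover is \emph{thin} if distinct vertices lying in good subgraphs of $G'$ always have distinct images, and each good subgraph of $G'$ has fewer edges than $G$.

\begin{lemma}\label{lem:thin}
Let $G$ be good and fork-free. If \Pt\ wins from some vertex, then $G$ has a nonempty thin cover with $O(|V|)$ vertices in which he wins everywhere.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:phases}, some $T_f$ has a nonempty trap $T$ in which \Pt\ wins everywhere. We work in the dimension of $f$. Call a state \emph{stable} if it lies on an accepting cycle of $T_f$. Call a cycle of $G$ \emph{anchored} if it is accepting and ends with a cycle whose value is an accepting idempotent. As $G$ is fork-free, the concatenation of two anchored cycles at the same vertex is accepting.

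Let $p$ be stable, and let $q\not\subseteq p$ lie above the same vertex. Let $w$ be a test from $q$ to $p$ that kills $p$, followed by a cycle of $T_f$ at $p$ whose value is an accepting idempotent. No run survives $w^\omega$, so $w$ is anchored by Lemma~\ref{lem:follower}(3). If an anchored cycle $w'$ led from $p$ to $q$, then $ww'$ would be rejecting by the same lemma, which is impossible. So an anchored cycle leads from $q$ to $p$, and none leads from $p$ to $q$. This has two consequences.
\begin{itemize}
\item[(i)] Stable states above the same vertex are comparable.
\item[(ii)] If a cycle of $G$ whose value is an accepting idempotent leads from a stable state $p$ to a state $q$, then $q\subseteq p$.
\end{itemize}

Obtain $G'$ from $T$ by redirecting each edge that enters a stable state to the least stable state of $T$ above the same vertex. This is a cover of $G$.

We claim that no accepting cycle of $G'$ uses an edge whose target has changed. Otherwise, rotate the cycle so that this edge comes last, with new target $p$, and take a power with idempotent value. Read it from $p$ in $T_f$. At each step the state of this run includes the current state of $G'$. So the run ends in a state that strictly includes $p$, which contradicts (ii).

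Hence accepting cycles of $G'$ are cycles of $T$, and they only visit least stable states. The same holds for good subgraphs, since a tour is accepting. So $G'$ is thin, by Lemma~\ref{lem:follower}(4). Finally, a core of $G'$ would be a core of $T$. There is none, so \Pt\ wins everywhere in $G'$.\qed
\end{proof}

\begin{lemma}\label{lem:conp}
Fork-free games can be solved in $\coNP$, and polynomial memory suffices for \Pt.
\end{lemma}

\begin{proof}
We guess the winning set of \Pt, and check that \Po\ cannot leave it and that he can stay in it. It remains to certify that he wins everywhere in a game $G$, that is, that $G$ has no core. The nondeterministic procedure $\Verify(G)$ accepts the empty graph. Otherwise it proceeds as follows, and accepts if all its calls do.
\begin{itemize}
\item If $G$ is not good, it calls $\Verify(\Cl(K))$ for each maximal good subgraph $K$.
\item If $G$ is good, it guesses a nonempty thin cover $G'$ with $O(|V|)$ vertices. Let $Z$ be the set of images of these vertices. It calls $\Verify(G')$ and $\Verify(\Cl(G-Z))$.
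\end{itemize}
In the first case, every core lies in some $\Cl(K)$. In the second case, if \Pt\ wins everywhere in $G'$, then every core avoids $Z$ and so lies in $\Cl(G-Z)$. Hence the procedure is sound. It is complete by Lemma~\ref{lem:thin}, since a core of a closed subgraph is a core of $G$.

By Lemma~\ref{lem:maxgood}, each call does polynomial work. To count calls, merge a call on a cover that is not good with its parent. By thinness, the children of each call then have fewer edges than it, and together at most as many vertices. So there are $O(|V||E|)$ calls on nonempty graphs.

An accepting run also yields a strategy. Its memory holds one call and a vertex of that call's graph, which determines a vertex in every ancestor call. Whenever possible, the strategy descends to a child: to a subgraph that contains the current vertex, or to the cover if this vertex is in $Z$. When the play leaves a subgraph, the strategy returns to the deepest ancestor in which the move is available. When it cannot descend, it forces an edge outside the maximal good subgraphs in the first case, and a visit to $Z$ in the second.

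Consider a play that stays forever within a call. In the second case it eventually stays within one child, since a cover offers all moves of \Po. In the first case, it either does the same or uses infinitely many edges outside the good subgraphs, and is then losing for \Po. By induction on the tree of calls, the strategy wins.\qed
\end{proof}

\begin{lemma}\label{lem:low}
Limit games over $\Gamma$ can be solved
\begin{enumerate}
\item in $\Sig$ if $\Gamma$ has no forgiven fork;
\item in $\NP$, with polynomial memory for \Po, if $\Gamma$ has no chain;
\item in $\coNP$, with polynomial memory for \Pt, if $\Gamma$ has no fork;
\item in $\cP$ if $\Gamma$ has neither a chain nor a fork.
\end{enumerate}
\end{lemma}

\begin{proof}
Item~3 is Lemma~\ref{lem:conp}. By Lemma~\ref{lem:core}, the winning set of \Po\ is obtained by repeatedly finding a core and removing her attractor of it. For Items~1 and~2, we guess such a sequence of cores that removes the given vertex. Being closed and good is checked in polynomial time. It remains to check that \Po\ wins everywhere in a good graph.

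For Item~1, a good graph is fork-free, because the value of a tour would forgive any fork in it. So the check is in $\coNP$ by Lemma~\ref{lem:conp}.

For Item~2, the check is polynomial by Lemma~\ref{lem:buchi}. \Po\ wins by combining her strategies in the cores with attractor strategies. A play can move to an earlier attractor only finitely often, so polynomial memory suffices.

For Item~4, every core lies in $\Cl(K)$ for a maximal good subgraph $K$. We solve these games by Lemmas~\ref{lem:buchi} and~\ref{lem:maxgood}, remove her attractor of the vertices she wins, and repeat until she wins none.\qed
\end{proof}

\section{Lower bounds}\label{sec:lower}

We describe games whose edges carry an element of $S$ in each dimension. Replacing every edge by a path of $P$ edges turns them into instances of $\Multi(\Gamma)$. A forced first edge takes each dimension to the residual $r$ of the pattern it uses.

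When a step does not mention a dimension, that dimension \emph{waits}. It reads the idempotent $i$, $j$ or $k$ with which its previous element ends in Definition~\ref{def:patterns}, or $i$ at the start. In our games, this idempotent is always determined by the current vertex. Finite waits do not affect acceptance.

\subsection{Lower bounds on complexity}

\paragraph{\bf Rewritable bits.} A \emph{Boolean program} has Boolean variables, initially $0$, and a finite control graph. Its nodes are choices of \Po\ or \Pt, assignments of a constant to a variable, branchings on a variable, and the terminals \emph{accept} and \emph{reject}. Deciding whether \Po\ can force acceptance is $\EXP$-hard, even when all runs terminate. This is a restatement of the corresponding fact for alternating polynomial-space machines~\cite{CKS81}.

\begin{lemma}\label{lem:exphard}
If $\Gamma$ has a reversible switch or a register, then $\Multi(\Gamma)$ is $\EXP$-hard.
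\end{lemma}

\begin{proof}
The game follows the control graph of a program. Each variable $x$ has two dimensions, $(x,0)$ and $(x,1)$. To \emph{write} $a$ in $x$, dimension $(x,a)$ reads $\alpha_1$ and dimension $(x,1-a)$ reads $\alpha_0$. The simulation starts by writing $0$ in all variables.

An instruction on $x$ begins with \Po\ announcing a value $a$. The variable is then \emph{erased}, as described below, and written again. For a branching, the value written is $a$ and control follows branch $a$. For an assignment, the value written is the assigned constant. An announcement is \emph{truthful} if it equals the value last written.

$(a)$ Consider a reversible switch. By symmetry and (F1), we may assume that some lasso $\tau$ is accepted from $r\alpha_1$ and not from $r\alpha_0$. Fix also a lasso $\tau'$ accepted from $r$. To erase $x$, dimension $(x,a)$ reads $\beta_1$ and the other reads $\beta_0$.

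After each announcement, \Pt\ may instead \emph{challenge}. Then \Po\ chooses $\beta_0$ or $\beta_1$ for each dimension other than $(x,a)$ in turn. After that, these dimensions read $\tau'$ while $(x,a)$ reads $\tau$. At \emph{accept}, she chooses $\beta_0$ or $\beta_1$ for every dimension, and all read $\tau'$. One extra dimension waits during the simulation. It reads $\alpha_0$ and then $\tau$ at \emph{reject}, and it reads $\tau'$ in the other endings.

If \Po\ wins the program, she wins the game by being truthful. If \Pt\ wins the program, he follows his strategy and challenges the first untruthful announcement, if there is one.

$(b)$ Consider a register. After \Po\ announces $a$, \Pt\ announces a value $b$. To erase $x$, each dimension $(x,d)$ reads $\beta_{[a=d][b=d]}$, where brackets denote truth values. After each instruction, \Pt\ may \emph{abort}. At an abort or a terminal, all variables are erased by the same protocol. After an abort or \emph{accept}, a new round of simulation starts. After \emph{reject}, the play enters a sink where some dimension reads $\alpha_0\beta_{10}$ forever.

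If \Po\ wins the program, she follows her strategy truthfully. All rounds are finite and none rejects. Each dimension reads an infinite sequence of elements of $X$, which is accepted by (F1).

If \Pt\ wins the program, he follows his strategy truthfully and aborts whenever she is untruthful. All rounds are finite, and each dimension reads elements of $Y$. A round in which she is truthful ends in the sink, where she loses. Otherwise she announces, infinitely often, the same wrong value $a$ for the same variable $x$. Then $(x,a)$ reads $\alpha_0\beta_{10}$ infinitely often, and she loses by (F1).\qed
\end{proof}

\begin{lemma}\label{lem:switchhard}
If $\Gamma$ has a switch, then $\Multi(\Gamma)$ is $\PSPACE$-hard.
\end{lemma}

\begin{proof}
As before, assume that a lasso $\tau$ is accepted from $r\alpha_1$ and not from $r\alpha_0$. Take a quantified Boolean formula with a matrix in conjunctive normal form, and use one dimension per literal. The players choose the values in the order of quantification, \Po\ for the existential variables. True literals read $\alpha_1$ and false ones read $\alpha_0$. Then \Pt\ picks a clause and \Po\ picks a literal in it, whose dimension reads $\tau$. Meanwhile, she chooses $x_0$ or $x_1$ for each other dimension in turn. She then chooses $y_0$ or $y_1$ for each of them in turn, forever. She can always win the other dimensions, and she wins the selected one exactly when its literal is true.\qed
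\end{proof}

\paragraph{\bf Streett pairs and commitments.} A \emph{Streett pair} $A\Rightarrow B$ requires that if the event $A$ occurs infinitely often, then so does $B$. A chain implements it in one dimension: read $g$ at $B$, read $f$ at $A$ without $B$, and read $e$ otherwise. A forgiven fork also implements it, with $z$, $u_0u_1$ and $e_1$ in place of $g$, $f$ and $e$.

A fork implements a \emph{commitment}. Each time \Po\ announces a bit $b$ in the dimension, \Pt\ chooses whether it reads $e_b$ or $u_b$. Suppose there are infinitely many announcements. If they are eventually equal to $b$, a suffix of the sequence groups into $e_b^\omega$ or $u_b^\omega$, and she wins the dimension. If not, \Pt\ wins it by choosing $u_b$ exactly when the announcement changes, since a suffix then groups into $(u_0u_1)^\omega$. We assume that he always plays this way. If the fork is forgiven, the dimension may also read $z$, and she wins it whenever this happens infinitely often.

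\begin{lemma}\label{lem:forkhard}
$\Multi(\Gamma)$ is $\coNP$-hard if $\Gamma$ has a chain, $\NP$-hard if it has a fork, $\Sig$-hard if it has both, and $\PSPACE$-hard if it has a forgiven fork.
\end{lemma}

\begin{proof}
The first statement is the $\coNP$-hardness of Streett games~\cite{EJ88}. The other games are played in infinitely many rounds. In each of them, $\varphi$ is a conjunction of nonempty clauses, and there is one commitment for each variable $x_t$.

$(a)$ Consider $\exists\bar x\,\varphi$. In each round, \Po\ announces all variables. Then, for each clause, she picks one of its literals and announces that it is true. She can keep all announcements eventually constant exactly when $\varphi$ is satisfiable.

$(b)$ Consider $\exists\bar x\,\forall\bar y\,\neg\varphi$. In each round, \Po\ announces $\bar x$ and picks a clause, and \Pt\ picks a literal in it. If this literal is on $\bar x$, she must announce that it is false. For each literal $\ell$ on $\bar y$, there is a Streett pair ``$\ell$ is picked $\Rightarrow$ $\neg\ell$ is picked''.

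Suppose $\varphi(\bar a,\cdot)$ is unsatisfiable. She always announces $\bar a$, and only picks clauses whose literals on $\bar x$ are false under $\bar a$. What remains is a Streett game, in which memoryless strategies suffice for \Pt~\cite{Zie98}. Such a strategy either picks a literal on $\bar x$ in some clause or picks opposite literals in two clauses. She beats it by repeating that clause or by alternating those two. Hence she wins.

Otherwise, \Pt\ fixes for each $\bar a$ an assignment $\bar b$ that satisfies $\varphi(\bar a,\cdot)$. He always picks a literal that is true under the announced $\bar a$ and its $\bar b$. If her announcements are eventually constant, he eventually picks only literals on $\bar y$, and these are consistent. So a Streett pair fails.

$(c)$ Consider $\forall y_1\exists x_1\cdots\forall y_n\exists x_n\,\varphi$. In each round, for $t=1,\ldots,n$, \Pt\ sets $y_t$, then \Po\ may \emph{raise flag} $t$, and then she announces $x_t$. Raising flag $t$ makes the commitments of $x_t,\ldots,x_n$ read $z$. Finally \Pt\ picks a clause and \Po\ picks a literal in it. If this literal is on $\bar x$, she must announce that it is true. For each $t$ and each literal $\ell$ on $y_t$, there are two Streett pairs:
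\[
\text{flag $t$ is raised}\Rightarrow\text{$\ell$ is set to true},\qquad
\text{$\ell$ is picked}\Rightarrow\text{$\ell$ is set to true}.
\]

If the formula is true, \Po\ computes $x_t$ from the current $y_1,\ldots,y_t$ by fixed Skolem functions. She picks true literals, and raises flag $t$ exactly when $y_t$ differs from its value in the previous round. All pairs hold, and each commitment is either eventually constant or forgiven infinitely often.

If the formula is false, \Pt\ computes $y_t$ from the current $x_1,\ldots,x_{t-1}$ by fixed functions that falsify $\varphi$, and he picks a false clause. Suppose that \Po\ wins. By induction on $t$, the value $y_t$ is eventually constant, so flag $t$ is raised finitely often, so the announcements of $x_t$ are eventually constant. She then picks, infinitely often, a literal that is false under the limit assignment. This violates a commitment or a pair.\qed
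\end{proof}

\subsection{Lower bounds on memory}

In each game below, the winner must reproduce $n$ bits chosen by the opponent.

\begin{lemma}\label{lem:memory}
If $\Gamma$ has a switch or a register, both players need exponential memory. If it has a chain or a forgiven fork, \Po\ does. If it has a fork, \Pt\ does.
\end{lemma}

\begin{proof}
In each case, we give a game of size polynomial in $n$ with a \emph{copy phase}, in which the winner outputs $n$ bits. We also give a strategy of the opponent for each $\bar a\in\{0,1\}^n$. Against this strategy, the winner must output $\bar a$ in some copy phase. In these successful phases, the moves of the opponent do not depend on $\bar a$. So they start in $2^n$ distinct memory states.

For a switch, use the game of Lemma~\ref{lem:switchhard}. For \Po, take the true formula $\forall\bar y\,\exists\bar x\,(\bar x=\bar y)$. For \Pt, take the false formula $\exists\bar x\,\forall\bar y\,(\bar x\neq\bar y)$, with auxiliary existential variables quantified last. The opponent chooses $\bar a$ and plays optimally after the copy phase.

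For a register, use the game of Lemma~\ref{lem:exphard}$(b)$. In the program, one player assigns $n$ variables, and the other assigns $n$ more and wins exactly if the two assignments agree. The opponent is truthful and chooses $\bar a$ in every round. If he is \Pt, he also aborts at each untruthful announcement. By the proof of that lemma, \Po\ can then win only by completing a truthful accepting round, and \Pt\ can win only by reaching \emph{reject}.

For a chain or a forgiven fork, let \Pt\ and then \Po\ choose an assignment of $n$ variables in each round. For each literal $\ell$, use the Streett pair ``\Po\ chooses $\ell$ $\Rightarrow$ \Pt\ chooses $\ell$''. She wins by copying. If he always chooses $\bar a$, she must eventually choose $\bar a$.

For a fork, use $n$ commitments. Each round starts with \Po\ announcing all $n$ bits. Then, for $t=1,\ldots,n$, \Pt\ outputs a bit $b_t$. She either announces $1-b_t$ in commitment $t$ and starts a new round, or passes. If she passes $n$ times, the play enters a sink where some dimension reads $u_0u_1$ forever. He wins by copying her announcements. Now let her always announce $\bar a$, and pass exactly when $b_t=a_t$. Then he can win only by outputting $\bar a$.\qed
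\end{proof}

\end{document}
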